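\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Explicit schemes of arbitrary order for hyperbolic problems without inversion of the mass matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous finite elements have a non-diagonal mass matrix, so even an explicit time integrator must solve a linear system in every step. Deferred correction and related methods replace this solve by a few sweeps with a diagonal matrix. It has remained open whether a mesh-independent number of sweeps can give both arbitrary order and stability under the usual CFL condition on unstructured meshes. We prove that one sweep per step suffices. The idea comes from the explicit fixed-stress split for Biot's model: a simple dominating operator acts at the new time level, and its difference from the true operator is lagged. For smooth solutions of nonlinear symmetrizable hyperbolic systems in $d$ dimensions, and stabilized continuous elements of degree $p>(d+1)/2$, we obtain the error bound $O(h^{p+1/2}+\tau^q)$ for $\tau\le ch$, with $q$ as large as desired. The theory also covers the nonsymmetric mass matrix of the linear SUPG method. For second-order wave equations we give energy-conserving schemes of every even order $2k$. They are stable if $\tau\omega\le 2/(3k\sqrt\kappa)$, where $\omega$ is the largest discrete frequency and $\kappa$ is the condition number of the diagonally scaled mass matrix. No multistep scheme of this kind can be stable on the whole class beyond $\tau\omega=2/\sqrt\kappa$.
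\end{abstract}

\section{Introduction}

Hyperbolic equations govern gas dynamics, shallow water flow, acoustics and elastodynamics. In these applications accuracy already limits the time step, and explicit integration is the usual choice.

We study systems of conservation laws and second-order wave equations,
\begin{align}
&\partial_t u+\textstyle\sum_{i=1}^d\partial_i f_i(u)=0,\label{cl}\\
&\partial_{tt}u+\mathcal A u=f,\label{wave}
\end{align}
for $0<t\le T$ and $d\le3$. Here the $f_i$ are the fluxes, $\mathcal A$ is a symmetric nonnegative differential operator, and $f$ is a source.

Continuous finite elements and splines approximate these problems to high order with fewer unknowns than discontinuous elements. Their drawback is that a non-diagonal mass matrix $M$ multiplies the time derivative. The literature deals with this matrix in three ways.

The first is to solve with $M$ in every step. Good preconditioners exist \cite{Wat,KSW}, but the standard bound on the number of iterations needed to reach the discretization error grows like $\log(1/h)$. The convergence theory of explicit schemes assumes exact solves. It includes Runge--Kutta methods of orders two and three for linear systems with symmetric stabilization \cite{BEF}, and of order three for nonlinear symmetrizable systems with discontinuous elements \cite{LSZ}.

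The second is to change the spatial discretization so that the mass matrix is easy to invert. Examples are enriched simplicial elements with special quadrature rules \cite{CJRT,Mul}, dual cell methods \cite{CKSW}, and approximate dual splines \cite{Hie}. Each construction belongs to a particular family of spaces. Moreover, streamline upwind (SUPG) stabilization brings back a non-diagonal, nonsymmetric mass matrix even for spectral elements \cite{ZTR}.

The third keeps the discretization and replaces the solve by a fixed number of corrections with a diagonal matrix $D$. This class contains the second-order schemes of Ricchiuto and Abgrall \cite{RA}, the Neumann series of Guermond and Pasquetti \cite{GP}, and predictor--multicorrector methods \cite{EHHR}. The work closest to ours is Abgrall's deferred correction method \cite{Abg}, which was designed to reach arbitrary order in this way. Its stability has been studied by Fourier analysis in one dimension and on structured triangulations \cite{M1,M2}, and a loss of order has been observed for cubic elements \cite{M1,MT}. This leaves a basic question open, even for linear equations. \emph{Can a scheme that inverts only a diagonal matrix, a bounded number of times per step, be stable for $\tau\le ch$ and retain the accuracy of a given finite element method of arbitrary degree on unstructured meshes?}

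We answer this question affirmatively, by new schemes. Our starting point is the analysis of the explicit fixed-stress split by Hu, Gaspar and Rodrigo \cite{HGR}. There, the operator in front of the pressure rate is expensive to invert. A simple dominating operator, built from the lumped mass matrix in their second scheme, is applied at the new level, and the remainder is lagged. A polarization identity then turns the lag into squares of increments, which are absorbed. That scheme has order one, and the problem is parabolic. We keep its structure, raise the order of the lag without losing contractivity, and replace physical dissipation by the dissipation of an Adams method or by a conserved energy.

Several other ingredients have precedents. Incomplete iteration from an extrapolated guess goes back to \cite{DDE} for parabolic problems. The Adams methods that are stable on a segment of the imaginary axis were identified in \cite{GFR}, and energy estimates in terms of high temporal differences are used for Runge--Kutta methods in \cite{XZSW}. Our lowest-order wave scheme has the form of extended Lagrangian molecular dynamics \cite{Nik}. The analysis of its higher-order versions uses definite linearizations of matrix polynomials \cite{HMT}, and the time step barrier adapts the gain margin argument of \cite{KT}.

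Section~\ref{s2} treats first-order systems and Section~\ref{s3} second-order systems, both in an abstract setting. Section~\ref{s4} verifies the hypotheses for concrete discretizations, and Section~\ref{s5} summarizes the results and their limits.

\section{First-order Systems}\label{s2}

Let $V_h$ be a finite-dimensional real space with norm $\|\cdot\|$. We identify its elements with their coefficient vectors and consider
\begin{equation}\label{semi}
M\partial_tu_h=F(t,u_h).
\end{equation}
The matrix $M$ need not be symmetric. Let $D$ be an invertible matrix, diagonal in all our applications, and put $J=I-D^{-1}M$.

Fix an order $q\in\{3,7,11,\dots\}$, so that $q+1=2m$ with $m$ even. The numerical solution will be compared with a curve $\bar u_h\in W^{q+1,\infty}(0,T;V_h)$, typically a projection of the exact solution. We extend $\bar u_h$ to $t<0$ by its Taylor polynomial of degree $q$, and write
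\[
g(t,e)=M^{-1}F(t,\bar u_h(t)+e)-\partial_t\bar u_h(t).
\]
We assume that, for some $R\in(0,\infty]$, the following hold for $s,t\in[0,T]$ and $\|e\|\le R$.
\begin{itemize}
\item[(A1)] $\|J^i\|\le C_J\varrho^i$ for all $i\ge0$, where $0<\varrho<1$.
\item[(A2)] There are inner products $(\cdot,\cdot)_t$ on $V_h$ with
\[
C_H^{-1}\|v\|^2\le(v,v)_t\le C_H\|v\|^2,\qquad |(v,w)_t-(v,w)_s|\le L|t-s|\,\|v\|\|w\|.
\]
\item[(A3)] There are linear operators $A(t)$ with $\|A(t)\|\le\omega$, $\|A(t)-A(s)\|\le L\omega|t-s|$ and
\[
\|g(t,e)+A(t)e\|\le\omega^{1/2}(L\|e\|+\epsilon).
\]
\item[(A4)] $(g(t,e),e)_t\le L\|e\|^2+\epsilon^2$.
\end{itemize}
Condition (A1) says that the Jacobi iteration for $M$ converges. Condition (A4) is the inequality behind the usual semidiscrete error estimate. In the applications $\omega\sim h^{-1}$ and $\epsilon\sim h^{p+1/2}$.

\subsection{Numerical Scheme}

Let $\tau=T/N$ and $t_j=j\tau$. We write $\zeta v^j=v^{j-1}$ for the backward shift and $\delta=1-\zeta$. If $v_h^j$ approximates $\partial_tu_h(t_j)$, the lagging of \cite{HGR} applied to \eqref{semi} reads
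\[
Dv_h^j=F(t_j,u_h^j)+(D-M)v_h^{j-1}.
\]
This has order one. Replacing $v_h^{j-1}$ by an extrapolation from consecutive levels would raise the order, but the large weights can destroy the contraction in (A1). We therefore extrapolate from the spread levels $j-1-i\ell$, $0\le i\le q$, by means of
\[
E(\zeta)=\zeta\sum_{i=0}^q\binom{1/\ell+i-1}{i}(1-\zeta^\ell)^i.
\]
The integer $\ell$ is chosen so that $\varrho\,(1+2^{q+1}/\ell)<1$. The solution is advanced by the Adams--Bashforth formula of order $q$, whose coefficients are
\begin{equation}\label{gam}
\gamma_i=\int_0^1\binom{s+i-1}{i}\,ds>0,\qquad (1-x)\sum_{i\ge0}\gamma_ix^i=\frac{x}{-\log(1-x)}.
\end{equation}

\begin{algorithm}[H]
\caption{Lagged mass algorithm for first-order systems}\label{alg1}
\begin{algorithmic}
\State Choose $u_h^0$ and $v_h^{-i}$, $1\le i\le q\ell+1$.
\For{$j=0,1,\ldots,N-1$}
\State {\bf Step 1:} Compute $v_h^j$ from $Dv_h^j=F(t_j,u_h^j)+(D-M)E(\zeta)v_h^j$.
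\State {\bf Step 2:} Set $u_h^{j+1}=u_h^j+\tau\sum_{i=0}^{q-1}\gamma_i\delta^iv_h^j$.
\EndFor
\end{algorithmic}
\end{algorithm}

Since $E(0)=0$, the right-hand side of Step 1 is known. A step costs one evaluation of $F$, one product with $M$ and one solve with $D$.

\subsection{Convergence Analysis}

In this subsection $c$ denotes constants that depend only on $q,\ell,\varrho,C_J,C_H$, while $C$ may also depend on $L$ and $T$. For $j\ge0$ put
\[
\theta^j=u_h^j-\bar u_h(t_j),\qquad w^j=v_h^j-\partial_t\bar u_h(t_j),\qquad g^j=g(t_j,\theta^j).
\]
These sequences, and all others in the estimates below, are zero for $j<0$. For a given final index $n$, we denote by $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ the unweighted sequence norms over $j\le n$, and we set
\[
[y,z]=\sum_{j=0}^n(y^j,z^j)_{t_j}.
\]
A power series $\Gamma(\zeta)=\sum\Gamma_i\zeta^i$ with matrix coefficients acts on sequences and commutes with $\delta$. In each of the three norms it is bounded by $|\Gamma|:=\sum\|\Gamma_i\|$. The data errors are collected in
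\[
\mathcal E=\|\theta^0\|+\tau\sum_{i=1}^{q\ell+1}\|v_h^{-i}-\partial_t\bar u_h(t_{-i})\|+\epsilon+\tau^q\|\partial_t^{q+1}\bar u_h\|_{L^\infty(0,T;V_h)}.
\]

The first lemma eliminates $w$. It shows that the lag enters the error equation only through a difference of order $2m$.

\begin{lemma}\label{l1}
There are power series $\Gamma,\tilde\Gamma$ with $\Gamma(0)=0$ and $|\Gamma|+|\tilde\Gamma|\le c$, and sequences $\xi,\tilde\xi$ with $\|\xi\|_1+\|\tilde\xi\|_1\le C\mathcal E$, such that
\begin{align}
\delta\theta&=\tau\Gamma g+\xi,\label{e1}\\
\phi(\delta)\theta&=\tau g-\delta^{2m}(\tau\tilde\Gamma g)+\tilde\xi.\label{e2}
\end{align}
Here $\phi$ is a real polynomial, depending only on $q$, with
\begin{equation}\label{phi}
\phi(x)=-\log(1-x)+\gamma_qx^{2m}+O(x^{2m+1}).
\end{equation}
\end{lemma}

\begin{proof}
The sum in $E$ is a truncation of the binomial series of $(1-(1-\zeta^\ell))^{-1/\ell}=\zeta^{-1}$ at $\zeta=1$. Hence $(1-\zeta)^{2m}$ divides $1-E$. The binomial coefficients with $i\ge1$ lie in $(0,1/\ell]$, so $|E|\le1+2^{q+1}/\ell$. By (A1) and the choice of $\ell$, the series $(I-EJ)^{-1}=\sum_iE^iJ^i$ satisfies $|(I-EJ)^{-1}|\le c$.

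Let $\alpha(\zeta)=\zeta\sum_{i<q}\gamma_i(1-\zeta)^i$. Since $D^{-1}=(I-J)M^{-1}$, the two steps of the algorithm give
\[
w=EJw+(I-J)g+\xi_1,\qquad \delta\theta=\tau\alpha w+\xi_2.
\]
The sequence $\xi_1$ consists of $J(E-1)\partial_t\bar u_h(t_j)$ and of the contributions of the starting errors in $v_h^{-i}$. We have $\xi_2^0=\theta^0$. For $j\ge1$, $\xi_2^j$ consists of the Adams truncation error of $\bar u_h$ and of multiples of $\tau$ times those starting errors. Taylor's formula gives $\tau\|\xi_1\|_1+\|\xi_2\|_1\le C\mathcal E$. Solving for $w$ yields \eqref{e1}, with $\xi=\xi_2+\tau\alpha(I-EJ)^{-1}\xi_1$ and
\[
\Gamma=\alpha(I-EJ)^{-1}(I-J)=\alpha I-\alpha(1-E)(I-EJ)^{-1}J.
\]

Let $\beta$ be the Taylor polynomial of degree $q$ of $1/\alpha$ in the variable $x=1-\zeta$. Then $x^{2m}$ divides $1-\alpha\beta$, and so $\beta\Gamma=I-x^{2m}\tilde\Gamma$ with $|\tilde\Gamma|\le c$. Applying $\beta$ to \eqref{e1} gives \eqref{e2} with $\phi=x\beta$ and $\tilde\xi=\beta\xi$. Finally, \eqref{gam} shows that $\alpha=-x/\log(1-x)-\gamma_qx^q+O(x^{q+1})$, which implies \eqref{phi}.
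\end{proof}

The second lemma is a higher-order form of the polarization identity.

\begin{lemma}\label{l2}
Any two sequences $\theta$ and $y$ satisfy
\begin{align}
[\phi(\delta)\theta,\theta]&\ge\frac{\|\theta^n\|^2}{2C_H}+\frac{\gamma_q}{C_H}\|\delta^m\theta\|_2^2-c\|\delta^{m+1}\theta\|_2^2\notag\\
&\qquad-c\|\theta\|_\infty\|\delta\theta\|_\infty-C\tau\|\theta\|_2^2,\label{p1}\\
|[\delta^{2m}y,\theta]|&\le c\|\delta^my\|_2\|\delta^m\theta\|_2+c\|y\|_\infty\|\theta\|_\infty+C\tau\|y\|_2\|\theta\|_2.\label{p2}
\end{align}
\end{lemma}

\begin{proof}
By (A2), for any $y$ and $z$,
\begin{equation}\label{sbp}
[\delta y,z]+[y,\delta z]-[\delta y,\delta z]=[y,z]-[\zeta y,\zeta z]=(y^n,z^n)_{t_n}+r,
\end{equation}
where $|r|\le L\tau\|y\|_2\|z\|_2$. The left-hand side equals $[\delta y,z]+[\zeta y,\delta z]$. Using this $m$ times turns $[\delta^{2m}y,\theta]$ into $[\zeta^m\delta^my,\delta^m\theta]$, up to $m$ terms like those on the right of \eqref{sbp}. This proves \eqref{p2}.

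The symmetric polynomial $\frac12(\phi(X)+\phi(Y))$ is a polynomial in $X+Y$ and $XY$, and hence in $X+Y-XY$ and $XY$. Thus there are real polynomials $\Psi=\sum\Psi_{il}X^iY^l$ and $\psi(s)=\sum\psi_is^i$ with
\[
\tfrac12(\phi(X)+\phi(Y))=(X+Y-XY)\Psi(X,Y)+\psi(XY).
\]
Comparing linear terms gives $\Psi_{00}=\frac12$. Now take $X=1-e^{\mathrm i\vartheta}$ and $Y=\bar X$. Then $X+Y-XY=0$, and $\log(1-X)$ is imaginary. Since $m$ is even, \eqref{phi} gives
\[
\psi(|X|^2)=\operatorname{Re}\phi(X)=\gamma_q|X|^{2m}+O(|X|^{2m+1}).
\]
Hence $\psi_i=0$ for $i<m$ and $\psi_m=\gamma_q$. Replace each monomial $X^iY^l$ by $[\delta^i\theta,\delta^l\theta]$ and apply \eqref{sbp}. The result is
\[
[\phi(\delta)\theta,\theta]\ge\sum_{i,l}\Psi_{il}(\delta^i\theta^n,\delta^l\theta^n)_{t_n}+\sum_{i\ge m}\psi_i[\delta^i\theta,\delta^i\theta]-cL\tau\|\theta\|_2^2.
\]
In the first sum, the terms with $(i,l)\ne(0,0)$ are bounded by $c\|\theta\|_\infty\|\delta\theta\|_\infty$. In the second, those with $i>m$ are bounded by $c\|\delta^{m+1}\theta\|_2^2$. This proves \eqref{p1}.
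\end{proof}

Together, the two lemmas give the main abstract result.

\begin{theorem}\label{t1}
Assume (A1)--(A4). There are a constant $c_0>0$, depending only on $q,\ell,\varrho,C_J,C_H$, and a constant $C_*$, depending also on $L$ and $T$, with the following property. If $\tau\omega\le c_0$ and $C_*\mathcal E\le R$, then Algorithm~\ref{alg1} is well defined and
\[
\max_{0\le n\le N}\|u_h^n-\bar u_h(t_n)\|\le C_*\mathcal E.
\]
\end{theorem}

\begin{proof}
Let $\mu=\tau\omega\le1$, and suppose first that $\|\theta^j\|\le R$ for $j\le n$. Set
\[
U_n=\|\theta\|_\infty,\qquad V_n=\|\delta^m\theta\|_2,\qquad Z_n^2=\tau\|\theta\|_2^2+\mathcal E^2.
\]
By (A3), $g^j=-A(t_j)\theta^j+r^j$ with
\[
\tau^2\|r\|_2^2\le2\mu\tau\big(L^2\|\theta\|_2^2+(n+1)\epsilon^2\big)\le CZ_n^2.
\]
The $m$th difference of $A(t_j)\theta^j$ equals $A(t_j)\delta^m\theta^j$ up to a sequence whose $\|\cdot\|_2$ norm is at most $cL\mu\|\theta\|_2$. Combining these facts with \eqref{e1}, we obtain
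\begin{align*}
\|\tau g\|_\infty+\|\delta\theta\|_\infty&\le c\mu U_n+CZ_n,\\
\|\tau\delta^mg\|_2+\|\delta^{m+1}\theta\|_2&\le c\mu V_n+CZ_n,\\
\tau^{1/2}\|\tau g\|_2&\le CZ_n.
\end{align*}
The sequence $y=\tau\tilde\Gamma g$ obeys the same three bounds as $\tau g$.

Now test \eqref{e2} with $\theta$. By (A4), $\tau[g,\theta]\le CZ_n^2$, and Lemma~\ref{l1} gives $|[\tilde\xi,\theta]|\le CZ_nU_n$. Lemma~\ref{l2} and the bounds above then yield
\[
\|\theta^n\|^2+V_n^2\le c_1\mu(U_n^2+V_n^2)+CZ_n(U_n+V_n)+CZ_n^2,
\]
where $c_1$ is a constant of type $c$. Choose $c_0=\min\{1,1/(4c_1)\}$. Young's inequality gives $\|\theta^n\|^2\le\frac12U_n^2+CZ_n^2$. The same holds at all earlier indices, and $U_n$ and $Z_n$ are nondecreasing. Therefore
\begin{equation}\label{UZ}
U_n^2\le C\mathcal E^2+C\tau\sum_{j\le n}\|\theta^j\|^2.
\end{equation}

Because $\Gamma(0)=0$, equation \eqref{e1} at level $n\ge1$ involves only $g^0,\dots,g^{n-1}$. So the weaker assumption $U_{n-1}\le R$ already implies that $u_h^n$ is defined and that
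\begin{equation}\label{crude}
\|\theta^n\|\le C_1(U_{n-1}+\mathcal E),\qquad C_1\ge1.
\end{equation}
We use \eqref{crude} for the term $j=n$ in \eqref{UZ} and apply the discrete Gronwall lemma. This shows that $U_n\le R$ implies $U_n\le C_2\mathcal E$.

Put $C_*=C_1(C_2+1)$. We have $U_0\le\mathcal E\le R$. If $U_{n-1}\le R$, then $U_{n-1}\le C_2\mathcal E$, and \eqref{crude} gives $U_n\le C_*\mathcal E\le R$. Induction on $n$ finishes the proof.
\end{proof}

\section{Second-order Systems}\label{s3}

For \eqref{wave} we can avoid numerical dissipation and give the stability limit explicitly. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2$. Let $a$ be a symmetric nonnegative bilinear form on a Hilbert space $V\subset L^2$, with $|v|_a^2=a(v,v)$ and $\|v\|_V^2=\|v\|^2+|v|_a^2$. The weak problem is
\begin{equation}\label{weak}
(\partial_{tt}u,v)+a(u,v)=(f,v)\qquad\forall v\in V.
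\end{equation}
Its Galerkin approximation in $V_h\subset V$ is $M\partial_{tt}u_h+Ku_h=f_h$, where $f_h$ is the load vector. We assume that $D$ is symmetric and that, as quadratic forms,
\begin{equation}\label{class}
M\le D\le\kappa M,\qquad0\le K\le\omega^2M.
\end{equation}

\subsection{Numerical Scheme}

The simplest scheme applies a centered lag to the acceleration $b_h^j=(u_h^{j+1}-2u_h^j+u_h^{j-1})/\tau^2$:
\begin{equation}\label{k1}
\tfrac13D(b_h^{j+1}-2b_h^j+b_h^{j-1})+Mb_h^j+Ku_h^j=f_h(t_j).
\end{equation}
To reach order $2k$, let $T_k$ be the Chebyshev polynomial of degree $k$. Put $X=rs(1-s)\in[0,\frac14]$, and let $\langle\cdot\rangle$ denote the integral over $(r,s)\in[0,1]^2$. Define
\[
S(w)=\frac{3\kappa}2\Big(1-T_k\Big(1-\frac{2w}{\kappa k^2}\Big)\Big),\qquad W(w)=w\Big\langle\frac{S(w)-S(X)}{w-X}\Big\rangle.
\]
Both polynomials have degree $k$ and vanish at zero. Hence
\[
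P_M(y)=y^{k+1}W(1/y),\qquad P_K(y)=y^kS(1/y)
\]
are polynomials of degree at most $k$, and $P_M(0)=0$. We write $Yv^j=-v^{j+1}+2v^j-v^{j-1}$ and assume $N\ge2k+2$.

\begin{algorithm}[H]
\caption{Lagged mass algorithm for second-order systems}\label{alg2}
\begin{algorithmic}
\State Choose $u_h^0,\dots,u_h^{2k+1}$.
\For{$j=k+1,\ldots,N-k-1$}
\State {\bf Step 1:} Form $r^j=MP_M(Y)u_h^j-\tau^2P_K(Y)\big(Ku_h^j-f_h(t_j)\big)$.
\State {\bf Step 2:} Compute $u_h^{j+k+1}$ from $DY^{k+1}u_h^j=r^j$.
\EndFor
\end{algorithmic}
\end{algorithm}

The scheme is time-reversible, and it reduces to \eqref{k1} for $k=1$. A step needs one product with $M$, one with $K$, and one solve with $D$. We analyze it under the condition
\begin{equation}\label{cfl}
\tau\omega\le\frac{2}{3k\sqrt\kappa}.
\end{equation}

\subsection{Convergence Analysis}

Here $C$ and the constants in $\simeq$ depend only on $k$ and $\kappa$, and $|z|_B^2=z^TBz$. Let
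\[
P(y)=y^{k+1}D-P_M(y)M+\tau^2P_K(y)K,
\]
so that the scheme reads $P(Y)u_h^j=\tau^2P_K(Y)f_h(t_j)$. For $1\le i\le k$ put $w_i=\kappa k^2\sin^2(i\pi/2k)$ and $y_i=1/w_i$. Then $1\ge y_1>\dots>y_k>0$.

\begin{lemma}\label{l3}
If $y=4\sin^2(\vartheta/2)$, then $P_M(y)-\vartheta^2P_K(y)=O(\vartheta^{2k+2})$ as $\vartheta\to0$. Under \eqref{class} and \eqref{cfl},
\[
P(3)\ge0,\qquad(-1)^iP(y_i)\ge\tfrac16y_i^{k+1}M\quad(1\le i\le k).
\]
\end{lemma}

\begin{proof}
The Taylor series of $\arcsin^2$ and the beta integral give
\[
\vartheta^2=\sum_{i\ge0}\frac{(i!)^2}{(i+1)(2i+1)!}\,y^{i+1}=y\Big\langle\frac1{1-yX}\Big\rangle.
\]
Hence $P_M(y)=\vartheta^2P_K(y)-y^{k+1}\langle S(X)/(1-yX)\rangle$, which proves the first claim.

On $[0,\kappa k^2]$ we have $S\ge0$, and $|S'|\le3$ because $|T_k'|\le k^2$ on $[-1,1]$. Since $\langle X\rangle=\frac1{12}$, it follows on this interval that $W(w)\le3w$ and
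\[
|W(w)-S(w)|=\Big|\Big\langle X\frac{S(w)-S(X)}{w-X}-S(X)\Big\rangle\Big|\le6\langle X\rangle=\tfrac12.
\]
Consider the matrix $w^{k+1}P(1/w)=D-W(w)M+\tau^2wS(w)K$. At $w=\frac13$ it is at least $D-M\ge0$. For even $i$ we have $S(w_i)=0$, so at $w_i$ it is at least $\frac12M$. For odd $i$ we have $S(w_i)=3\kappa$ and $\tau^2\omega^2w_i\le\frac49$, so it is at most $(\kappa-3\kappa+\frac12+\frac43\kappa)M\le-\frac16M$.
\end{proof}

These alternating signs produce a conserved energy, although $D$, $M$ and $K$ need not commute. For a sequence $\theta$, let
\[
I_0=\max_{0\le j\le2k+1}\|\theta^j\|,\quad I_a=\max_{0\le j\le2k+1}|\theta^j|_a,\quad I_1=\max_{1\le j\le2k+1}\frac{\|\delta\theta^j\|}{\tau}.
\]

\begin{lemma}\label{l4}
Assume \eqref{class} and \eqref{cfl}. Let $P(Y)\theta^j=\tau^2Md^j$ for $k<j<N-k$, and put $\bar d=\tau\sum_j\|d^j\|$. Then, for $1\le n\le N$,
\[
\frac{\|\delta\theta^n\|}{\tau}+|\theta^n|_a\le C(I_1+I_a+\bar d),\qquad\|\theta^n\|\le C(I_0+TI_1+T\bar d).
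\]
\end{lemma}

\begin{proof}
Let $\Pi(y)=\prod_i(y-y_i)$ and $\Pi_i(y)=\Pi(y)/(y-y_i)$. Partial fractions give
\[
\frac{P(y)}{\Pi(y)}=yD-B_0-\sum_{i=1}^k\frac{B_i}{y-y_i},\qquad B_i=-\frac{P(y_i)}{\Pi'(y_i)}\quad(i\ge1),
\]
with $B_0$ symmetric. The sign of $\Pi'(y_i)$ is $(-1)^{i-1}$. By Lemma~\ref{l3} and $\tau^2K\le M$, we have $B_i\simeq M$ for $i\ge1$.

For $z=(z_0,\dots,z_k)\in V_h^{k+1}$ define symmetric block matrices by $\mathcal M=\operatorname{diag}(D,B_1,\dots,B_k)$ and
\[
z^T\mathcal Kz=z_0^TB_0z_0+\sum_{i\ge1}\big(2z_0^TB_iz_i+y_i|z_i|_{B_i}^2\big).
\]
Completing squares gives
\[
z^T(y\mathcal M-\mathcal K)z=z_0^T\frac{P(y)}{\Pi(y)}z_0+\sum_{i\ge1}(y-y_i)\Big|z_i-\frac{z_0}{y-y_i}\Big|_{B_i}^2.
\]
Taking $y=3$ shows that $\mathcal K\le3\mathcal M$. The number $P_K(0)$ is the leading coefficient of $S$, so its sign is $(-1)^{k+1}$. Thus $\nu=-P_K(0)/\Pi(0)>0$, and taking $y=0$ gives
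\begin{equation}\label{Kpos}
z^T\mathcal Kz=\nu\tau^2|z_0|_a^2+\sum_{i\ge1}y_i^{-1}|z_0+y_iz_i|_{B_i}^2\ge0.
\end{equation}

For $k\le j\le N-k$ set $z_0^j=\Pi(Y)\theta^j$ and $z_i^j=\Pi_i(Y)\theta^j$. Then $Yz_i=z_0+y_iz_i$, and the recurrence becomes the leapfrog scheme
\begin{equation}\label{lf}
\mathcal MYz^j-\mathcal Kz^j=(\tau^2Md^j,0,\dots,0).
\end{equation}
By polarization, its energy is
\[
\mathcal H^j=|\delta z^{j+1}|_{\mathcal M}^2+(z^{j+1})^T\mathcal Kz^j=|\delta z^{j+1}|_{\mathcal M-\mathcal K/4}^2+\tfrac14|z^{j+1}+z^j|_{\mathcal K}^2,
\]
where $\mathcal M-\mathcal K/4\ge\mathcal M/4$. Testing \eqref{lf} with $z^{j+1}-z^{j-1}$ gives
\[
\mathcal H^j-\mathcal H^{j-1}=-\tau^2(d^j,z_0^{j+1}-z_0^{j-1}).
\]
So the energy is conserved when $d=0$, and in general
\begin{equation}\label{inc}
(\mathcal H^j)^{1/2}\le(\mathcal H^{j-1})^{1/2}+2\tau^2\|d^j\|.
\end{equation}

We next express the energy in terms of $\theta$. Since $0\le\mathcal K\le3\mathcal M$, we have $(\mathcal H^j)^{1/2}\simeq|\delta z^{j+1}|_{\mathcal M}+|z^j|_{\mathcal K}+|z^{j+1}|_{\mathcal K}$. The polynomials $\Pi,\Pi_1,\dots,\Pi_k$ are a basis of the polynomials of degree at most $k$, and the $y\Pi_i$ are a basis of those that vanish at zero. With \eqref{Kpos}, this gives
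\[
(\mathcal H^j)^{1/2}\simeq\|\delta\theta^{j+1}\|+\sum_{l=1}^k\big(\|Y^l\theta^j\|+\|Y^l\theta^{j+1}\|\big)+\tau|z_0^j|_a+\tau|z_0^{j+1}|_a.
\]
The $2k+1$ vectors $\delta\theta^{j+1},Y\theta^j,Y\theta^{j+1},Y^2\theta^j,\dots$ arise from the differences $\delta\theta^{j+1},\delta\theta^j,\delta\theta^{j+2},\delta\theta^{j-1},\dots$ through an invertible triangular scalar matrix. For $j-k\le n\le j+k+1$, both $z_0^j$ and $z_0^{j+1}$ differ from $\Pi(0)\theta^n$ by combinations of these differences. As $\tau|\cdot|_a\le\|\cdot\|$ on $V_h$, we conclude that
\[
(\mathcal H^j)^{1/2}\simeq\max_{j-k<n\le j+k+1}\|\delta\theta^n\|+\tau\max_{j-k\le n\le j+k+1}|\theta^n|_a.
\]
Summing \eqref{inc} now proves the first estimate.

For the second, diagonalize $\mathcal M^{-1}\mathcal K$. Its eigenvalues are $4\sin^2(\vartheta/2)$ with $\cos(\vartheta/2)\ge\frac12$. In each eigenspace the homogeneous solution of \eqref{lf} is
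\[
z^{k+i}=\frac{\cos((i-\frac12)\vartheta)}{\cos(\vartheta/2)}\,z^k+\frac{\sin i\vartheta}{\sin\vartheta}\,\delta z^{k+1}.
\]
The two factors are bounded by $2$ and $i$, with the second read as $i$ at $\vartheta=0$. Duhamel's formula gives $|z^j|_{\mathcal M}\le2|z^k|_{\mathcal M}+N|\delta z^{k+1}|_{\mathcal M}+T\bar d$. By the triangular structure above, each $\theta^n$ with $j-k\le n\le j+k+1$ is a fixed combination of the components of $z^j$ and $z^{j+1}$. The second estimate follows.
\end{proof}

Let $R_h$ be the $V$-orthogonal projection onto $V_h$. We split the error as $u(t_n)-u_h^n=\rho(t_n)-\theta^n$, where $\rho=u-R_hu$ and $\theta^n=u_h^n-R_hu(t_n)$.

\begin{theorem}\label{t2}
Let $u\in C^{2k+2}([0,T];V)$ solve \eqref{weak}, and let $u_h^n$ be computed by Algorithm~\ref{alg2} under \eqref{class} and \eqref{cfl}. Put
\[
\mathcal R=\max_{[0,T]}\big(\|\rho\|+\|\partial_{tt}\rho\|+\tau^{2k}\|\partial_t^{2k+2}u\|_V\big).
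\]
Then, for $0\le n\le N$,
\begin{align*}
|u(t_n)-u_h^n|_a&\le|\rho(t_n)|_a+C(I_1+I_a+T\mathcal R),\\
\|u(t_n)-u_h^n\|&\le\|\rho(t_n)\|+C(I_0+TI_1+T^2\mathcal R).
\end{align*}
\end{theorem}

\begin{proof}
Let $\bar u_h=R_hu$. From \eqref{weak} and the definition of $R_h$, we have $f_h-K\bar u_h=M(\partial_{tt}\bar u_h+\eta)$, where $\eta$ is the $L^2$ projection of $\partial_{tt}\rho-\rho$. Hence $P(Y)\theta^j=\tau^2Md^j$ with
\[
\tau^2d^j=\Big(-M^{-1}DY^{k+1}\bar u_h+\big[P_M(Y)\bar u_h+\tau^2P_K(Y)\partial_{tt}\bar u_h\big]+\tau^2P_K(Y)\eta\Big)(t_j).
\]
The operator in square brackets multiplies $e^{\mathrm i\vartheta t/\tau}$ by $P_M(y)-\vartheta^2P_K(y)$. By Lemma~\ref{l3}, it therefore annihilates polynomials of degree at most $2k+1$, and so does $Y^{k+1}$. Taylor's formula and $\|M^{-1}D\|\le\kappa$ give $\|d^j\|\le C\mathcal R$. Lemma~\ref{l4} completes the proof.
\end{proof}

The factor $\kappa^{-1/2}$ in \eqref{cfl} cannot be improved. Consider any scheme
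\begin{equation}\label{gen}
Dp_D(\zeta)u^j+Mp_M(\zeta)u^j+\tau^2Kp_K(\zeta)u^j=0,
\end{equation}
where the real polynomials $p_D,p_M,p_K$ have arbitrary degree and may depend on $\kappa$. Call it \emph{explicit} if $p_D(0)=1$ and $p_M(0)=p_K(0)=0$. Call it \emph{consistent} if $p_K(1)\ne0$ and both $p_D$ and $p_M-p_K(1)(1-\zeta)^2$ are $O((1-\zeta)^3)$ as $\zeta\to1$. Algorithm~\ref{alg2}, multiplied by $(-\zeta)^{k+1}$, has both properties.

\begin{theorem}\label{t3}
Suppose that an explicit consistent scheme \eqref{gen} has no exponentially growing solution whenever \eqref{class} holds and $\tau\omega\le\mu$. Then $\mu\le2/\sqrt\kappa$.
\end{theorem}

\begin{proof}
Take scalar problems with $D=1$, $M=r$ and $\tau^2K=s$, where $(r,s)$ lies in the convex set $\kappa^{-1}\le r\le1$, $0\le s\le\mu^2r$. The polynomial $\chi_{r,s}=p_D+rp_M+sp_K$ equals $1$ at the origin. It has no zero $\zeta_0$ in the open unit disc, since $u^j=\zeta_0^{-j}$ would be a growing solution.

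Thus $\Phi=\chi_{1,\mu^2}/\chi_{1/\kappa,0}$ is analytic in the disc, and $\Phi(0)=1$. It omits $(-\infty,0]$, because otherwise a convex combination of its numerator and denominator would vanish. So $\sqrt\Phi$ has positive real part, and the Schwarz lemma gives $(1-x)^2|\Phi(x)|\le(1+x)^2$ for $0<x<1$. By consistency, the left-hand side tends to $\kappa\mu^2$ as $x\to1$. Hence $\kappa\mu^2\le4$.
\end{proof}

\section{Finite Element Applications}\label{s4}

In the first two examples the domain is a $d$-dimensional torus. The space $V_h$ consists of continuous vector-valued piecewise polynomials of degree $p$ on a shape-regular, quasi-uniform simplicial mesh, with the $L^2$ norm. We denote the nodal interpolant by $I_h$, the $L^2$ projection by $\pi_h$, and the standard mass matrix by $M_0$. Comparison on the reference element shows that a multiple $D_0$ of $\operatorname{diag}M_0$ satisfies $M_0\le D_0\le\kappa M_0$, with $\kappa$ depending only on $p$ and $d$ \cite{Wat}.

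Algorithm~\ref{alg1} is started with
\begin{equation}\label{start}
u_h^0=I_hu(0),\qquad v_h^{-i}=I_h\sum_{l=0}^{q-1}\frac{t_{-i}^l}{l!}\,\partial_t^{l+1}u(0).
\end{equation}
The differential equation gives these time derivatives in terms of $u(0)$, so the start needs no linear solve either. Constants now depend on the exact solution and on $T$, but not on $h$ or $\tau$.

\subsection{Nonlinear Symmetrizable Systems}

Let the fluxes in \eqref{cl} be smooth on an open set of states. Assume that there is a smooth symmetric positive definite matrix $H(u)$ such that every $H(u)f_i'(u)$ is symmetric. The compressible Euler and shallow water equations are examples. The continuous interior penalty method is
\begin{equation}\label{cip}
(\partial_tu_h,v)=\sum_i(f_i(u_h),\partial_iv)-s_h(u_h,v)\qquad\forall v\in V_h.
\end{equation}
Here $s_h(w,v)=\gamma h^2\sum_{\mathsf f}\int_{\mathsf f}[\![\nabla w]\!]:[\![\nabla v]\!]$ penalizes gradient jumps across the faces $\mathsf f$, and $\gamma>0$ is fixed. We write $|v|_s^2=s_h(v,v)$.

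Besides the usual inverse, trace and approximation inequalities, we use two known estimates. For $v\in V_h$ and a Lipschitz matrix field $G$,
\begin{equation}\label{facts}
\|(I-\pi_h)(Gv)\|\le Ch\|G\|_{W^{1,\infty}}\|v\|,\qquad\|(I-\pi_h)\partial_iv\|\le Ch^{-1/2}|v|_s.
\end{equation}
These are the discrete commutator property \cite{Ber} and the nodal averaging estimate \cite{BE}.

\begin{theorem}\label{t4}
Let $u$ be a smooth solution of \eqref{cl} on $[0,T]$, let $p>(d+1)/2$, and let $q\in\{3,7,11,\dots\}$. Apply Algorithm~\ref{alg1} to \eqref{cip} with $D=D_0$ and \eqref{start}. There are $c,h_0>0$ such that, for $h\le h_0$ and $\tau\le ch$,
\begin{equation}\label{final}
\max_{0\le n\le N}\|u(t_n)-u_h^n\|\le C(h^{p+1/2}+\tau^q).
\end{equation}
\end{theorem}

\begin{proof}
The matrix $J$ is self-adjoint in $L^2$ with spectrum in $[0,1-1/\kappa]$, which gives (A1). Write $H=H(u)$ and $G_i=f_i'(u)$. The inner products $(v,w)_t=(Hv,w)$ satisfy (A2).

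Take $\bar u_h=\pi_hu$, $\rho=u-\bar u_h$ and $R=h^{1+d/2}$. Then $\|\rho\|\le Ch^{p+1}$ and $|\bar u_h|_s\le Ch^{p+1/2}$. If $\|e\|\le R$, inverse inequalities give $\|e-\rho\|_{L^\infty}\le Ch$. For small $h$ the state $\bar u_h+e$ is therefore admissible, and Taylor expansion of the fluxes about $u$ gives
\begin{equation}\label{gform}
(g(t,e),v)=\sum_i\big(G_i(e-\rho)+N_i,\partial_iv\big)-s_h(\bar u_h+e,v),
\end{equation}
with $\|N_i\|\le Ch(\|e\|+h^{p+1})$.

Define $A(t)$ by $(A(t)e,v)=-\sum_i(G_ie,\partial_iv)+s_h(e,v)$. Since $\|\nabla v\|\le Ch^{-1}\|v\|$ and $|v|_s\le Ch^{-1/2}\|v\|$, both $A(t)$ and its time derivative have norm $O(h^{-1})$, and
\[
\|g(t,e)+A(t)e\|\le C(\|e\|+h^p).
\]
So (A3) holds with $\omega=C/h$ and $\epsilon=Ch^{p+1/2}$.

For (A4), put $\chi=\pi_h(He)$, so that $(g,e)_t=(g,\chi)$. Let $H_{\mathsf T}$ be the mean of $H$ on an element $\mathsf T$. By \eqref{facts}, $\sum_{\mathsf T}\|\chi-H_{\mathsf T}e\|_{\mathsf T}^2\le Ch^2\|e\|^2$. Inverse and trace inequalities for the polynomials $\chi-H_{\mathsf T}e$ and $e$ then yield
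\[
\|\nabla\chi-H\nabla e\|^2+h\sum_{\mathsf T}\|\nabla\chi-H\nabla e\|_{\partial\mathsf T}^2\le C\|e\|^2.
\]
We take $v=\chi$ in \eqref{gform} and replace $\nabla\chi$ by $H\nabla e$. As $H$ is continuous and uniformly positive definite, there is $c_2>0$ such that
\begin{align*}
(g,e)_t&\le\sum_i\big(HG_i(e-\rho),\partial_ie\big)-c_2|e|_s^2\\
&\qquad+C\big(h^{p+1/2}+\|e\|\big)\big(|e|_s+\|e\|\big).
\end{align*}
By symmetry, $(HG_ie,\partial_ie)=-\frac12(\partial_i(HG_i)e,e)\le C\|e\|^2$. For the remaining term, split $\partial_ie=\pi_h\partial_ie+(I-\pi_h)\partial_ie$. Since $\rho\perp V_h$, the two estimates in \eqref{facts} give
\[
|(\rho,HG_i\partial_ie)|\le Ch^{p+1}\big(\|e\|+h^{-1/2}|e|_s\big).
\]
Young's inequality now yields $(g,e)_t\le C\|e\|^2+Ch^{2p+1}$, which is (A4).

Finally, \eqref{start} gives $\mathcal E\le C(h^{p+1/2}+\tau^q)$. Both $p+\frac12$ and $q$ exceed $1+\frac d2$, so $C_*\mathcal E\le R$ for small $h$. Theorem~\ref{t1} and the bound on $\rho$ prove \eqref{final}.
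\end{proof}

\subsection{Streamline Upwind Stabilization}

Consider $\partial_tu+\mathcal Bu=0$, where $\mathcal B=\sum_iG_i(x)\partial_i$ has smooth symmetric coefficients with $\sum_i\partial_iG_i=0$. Then $\mathcal B$ is skew-symmetric. With $\sigma=\sigma_0h$ and $\sigma_0>0$ fixed, the SUPG method is
\begin{equation}\label{supg}
(\partial_tu_h+\mathcal Bu_h,v+\sigma\mathcal Bv)=0\qquad\forall v\in V_h.
\end{equation}
Its mass matrix, given by $v^TMw=(w,v+\sigma\mathcal Bv)$, is not symmetric. By an inverse inequality, $\|v+\sigma\mathcal Bv\|\le C_m\|v\|$ on $V_h$.

\begin{theorem}\label{t5}
Let $u$ be smooth, $p\ge1$ and $q\in\{3,7,11,\dots\}$. Apply Algorithm~\ref{alg1} to \eqref{supg} with $D=C_m^2D_0$ and \eqref{start}. There is $c>0$ such that \eqref{final} holds for $\tau\le ch$.
\end{theorem}

\begin{proof}
We have $v^TMv=\|v\|^2$ and $|Mv|_{D^{-1}}\le\|v\|$. Hence
\[
|Jv|_D^2\le|v|_D^2-\|v\|^2\le\big(1-(\kappa C_m^2)^{-1}\big)|v|_D^2,
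\]
which gives (A1).

Write \eqref{supg} as $\partial_tu_h=-Au_h$, so that $\|A\|\le C/h$. Following \cite{Bur}, we use the inner product $(v,w)_t=(v,w)+\sigma^2(\mathcal Bv,\mathcal Bw)$, which satisfies (A2). The function $w=-Ae$ solves $(w+\mathcal Be,v+\sigma\mathcal Bv)=0$ for all $v\in V_h$. The choice $v=e+\sigma w$ gives
\[
(Ae,e)_t=\sigma\|w+\mathcal Be\|^2\ge0.
\]

Define $\bar u_h(t)\in V_h$ by $(\rho+\mathcal B\rho,v+\sigma\mathcal Bv)=0$ for all $v\in V_h$, where $\rho=u-\bar u_h$. Put $\eta=u-I_hu$ and $z=I_hu-\bar u_h$. Using $(\mathcal B\eta,z)=-(\eta,\mathcal Bz)$, we find
\[
\|z\|^2+\sigma\|\mathcal Bz\|^2=-(\eta+\mathcal B\eta,z+\sigma\mathcal Bz)\le Ch^{p+1/2}\big(\|z\|+\sigma^{1/2}\|\mathcal Bz\|\big).
\]
So $\|\rho\|\le Ch^{p+1/2}$, and the same holds for the time derivatives of $\rho$. Moreover, $v^TMg(t,0)=(\partial_t\rho-\rho,v+\sigma\mathcal Bv)$, whence $\|g(t,0)\|\le Ch^{p+1/2}$. Since $g(t,e)=g(t,0)-Ae$, conditions (A3) and (A4) hold with $\epsilon=Ch^{p+1/2}$ and $R=\infty$. Theorem~\ref{t1} applies.
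\end{proof}

\subsection{Wave Equations}

Theorem~\ref{t2} applies with a diagonal $D$, and with $\kappa$ independent of $h$, to any conforming space whose normalized basis is uniformly stable in $L^2$. This includes Lagrange and N\'ed\'elec elements on shape-regular meshes, and tensor-product B-splines, of any fixed degree.

Suppose that $R_h$ and a local linear interpolant $I_h$ approximate $u$ and its time derivatives with order $h^r$ in $L^2$ and $h^{r'}$ in $V$, where $r\ge r'$. Take $u_h^j=I_hU(t_j)$ for $j\le2k+1$, where $U$ is the Taylor polynomial of $u$ of degree $2k+1$ at $t=0$. Then
\[
\theta^j=(I_h-R_h)U(t_j)+R_h(U-u)(t_j).
\]
This gives $I_0+I_1\le C(h^r+\tau^{2k})$ and $I_a\le C(h^{r'}+\tau^{2k})$. Under \eqref{cfl}, Algorithm~\ref{alg2} therefore has error $O(h^r+\tau^{2k})$ in $L^2$ and $O(h^{r'}+\tau^{2k})$ in $V$.

\section{Conclusions}\label{s5}

One diagonal solve per step is enough for explicit finite element methods of arbitrary order under the hyperbolic CFL scaling, with no change to the space, the basis or the stabilization. For first-order systems we recover the standard rate $h^{p+1/2}$ of stabilized methods, both for nonlinear symmetrizable systems and for linear SUPG. For wave equations the schemes conserve an energy, and their time step is within a factor $3k$ of the limit for all schemes of the form \eqref{gen}.

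The results have limits. The nonlinear theorem concerns smooth periodic solutions and degrees $p>(d+1)/2$. The constant $c_0$ and the number of stored vectors in Algorithm~\ref{alg1} do not depend on the mesh size, but we have not optimized them. We report no computations, so the practical cost relative to deferred correction remains to be measured.

\end{document}
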